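\documentclass[12pt]{article}
\usepackage{a4,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}

\begin{document}
\title{Localization of light among randomly placed perfect conductors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The Maxwell operator outside a percolating Poisson family
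of perfectly conducting balls with random radii in $\R^3$ is shown to
be spectrally and dynamically localized at low frequencies. No
periodic background or band gap is assumed. The input for a
multiscale analysis comes from percolation theory and from the scale
covariance of Maxwell's equations.
\end{abstract}

\section{Introduction}

Multiscale analysis, due to Fr\"ohlich and Spencer \cite{FS83} and to
von Dreifus and Klein \cite{DK89}, has become a very flexible way of
proving localization; see \cite{Sto01}. For Schr\"odinger operators
it now reaches Bernoulli and Poisson potentials
\cite{BK05,GHK07,GK13,LLZ26}. Exner, Helm and Stollmann \cite{EHS07}
carried it to a quantum graph by isolating a few estimates that
depend on the model and verifying them in the new geometry.

Whether disorder can localize \emph{light} in three dimensions has
been discussed since the work of Anderson \cite{An85} and John
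\cite{Jo87}. The rigorous results of Figotin and Klein \cite{FK97}
and of Klein and Koines \cite{KK04} concern random perturbations of a
periodic dielectric which is assumed to have a band gap. Recent work
on other classical waves also starts from a periodic structure
\cite{CT25,AFJQU26}. For fully disordered media the vector nature of
the field matters, and numerical work indicates that point scatterers
do not localize light \cite{SS14}. On the other hand, the simulations
in \cite{YSH23,YCS25} show localization among overlapping
\emph{metallic} spheres placed at random. To our knowledge there has
been no proof for this or any other three-dimensional
electromagnetic medium without a periodic background. The purpose of
this paper is to give one, along the plan of \cite{EHS07}.

To describe the medium, fix $\lambda>0$, $r_-\in(0,1)$ and a
probability density $\nu$ of bounded variation on $\R$ which vanishes
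outside $[r_-,1]$. Let $\om$ be a Poisson process on
$\R^3\times[r_-,1]$ with intensity $\lambda\nu(r)\,dz\,dr$, and
identify its points with the open balls $B(z,r)$. Their union
$K=K_\om$ is the conductor, and the field lives on
$D=\R^3\setminus K$. Functions on $D$ are extended by zero. A
\emph{chain} is a sequence of balls each of which intersects the
next. Balls joined by a chain belong to the same \emph{cluster}.

Let $\lambda_c$ be the critical intensity for percolation of Poisson
balls of radius one. We assume throughout that the conductor
percolates, in the following sense:
\begin{equation}\label{perc}
 \lambda\,r^3\int_r^1\nu(t)\,dt>\lambda_c\qquad\text{for some }r>0.
\end{equation}
This holds, for instance, if $\lambda r_-^3>\lambda_c$.

Let $\cC E=\curl E$ be the closed, densely defined operator in
$L_2(D)^3$ with
\[
 \dom\cC=\{E\in L_2(\R^3)^3:\ \curl E\in L_2(\R^3)^3,\ E=0
 \text{ a.e. on }K\}.
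\]
This domain expresses the boundary condition of a perfect conductor,
namely that the tangential component of $E$ vanishes on $\partial K$.
The Maxwell operator
\[
 M=M_\om=\begin{pmatrix}0&i\cC^*\\-i\cC&0\end{pmatrix}
 \qquad\text{in }L_2(D)^6
\]
is self-adjoint, and Maxwell's equations for $u=(E,H)$ read
$i\partial_tu=Mu$. The map $(E,H)\mapsto(E,-H)$ transforms $M$ into
$-M$. The nonzero spectrum of $M$ consists of the two square roots of
the nonzero spectrum of $\cC^*\cC$, with the same multiplicities.

We write $\La_L(x)=x+[-L,L]^3$ and $\La_L=\La_L(0)$, and
$\|\cdot\|_\La$ for the $L_2$-norm on $\La$. For $x\in\Z^3$, $\chi_x$
is the indicator function of the unit cube centered at $x$. Finally,
$M_L$ denotes the Maxwell operator on the torus $\T_L=\R^3/(2L\Z)^3$,
$L\ge20$, whose conductor consists of the balls centered in
$[-L,L)^3$.

\section{The main results and the idea of their proof}

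Almost surely $D$ contains arbitrarily large cubes. Plane waves cut
off to these cubes are Weyl sequences, so $\sigma(M_\om)=\R$. In
particular there is no spectral gap. The point $0$ is an eigenvalue
of infinite multiplicity, which belongs to the static fields. Our
first result describes the spectrum around it.

\begin{theorem}[Spectral localization]\label{main1}
There is $k_0>0$ such that almost surely the spectrum of $M_\om$ in
$[-k_0,k_0]$ is pure point, and each eigenfunction $u$ with an
eigenvalue $k$, $0<|k|\le k_0$, satisfies
\[
 \|\chi_xu\|\le C_u\exp(-|k|\,|x|_\infty/50)\qquad(x\in\Z^3).
\]
\end{theorem}

The second result says that a pulse composed of these frequencies
does not spread.

\begin{theorem}[Strong dynamical localization]\label{main2}
For each compact $I\subset[-k_0,k_0]\setminus\{0\}$ there is $C_I$
such that
\[
 \EE\Big\{\sup_{|f|\le1}\|\chi_xf(M_\om)\one_I(M_\om)\chi_y\|\Big\}
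 \le C_I\exp\big(-|x-y|_\infty^{1/13}\big)\qquad(x,y\in\Z^3),
\]
the supremum being over Borel functions. In particular, for all $p>0$,
\[
 \EE\Big\{\sup_{t\in\R}
 \big\||X|^pe^{-itM_\om}\one_I(M_\om)\chi_0\big\|\Big\}<\infty .
\]
\end{theorem}

Let us outline the proof. One shows by induction on $L$ that, with
high probability, solutions of $Mu=ku$ are exponentially smaller at
the center of $\La_L$ than on the whole cube. Outside the spectrum of
a finite volume operator this is a \emph{Combes--Thomas estimate}.

To start the induction we need an \emph{initial length scale
estimate}, which says that $M_L$ is unlikely to have small positive
eigenvalues. This is the main step. The underlying effect is familiar
from periodic wire meshes, which do not transmit low frequencies
\cite{PHSY96}. In the random medium there are two sources of slow
oscillations: long conductors that are not connected to each other,
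and nearly touching balls, which act as capacitors. Percolation
theory makes the former rare. The latter are harmless because the
capacity of two balls grows only logarithmically as their distance
shrinks \cite{Ke63}.

A \emph{geometric resolvent inequality} then passes from small cubes
to a large one, provided the large cube is not resonant. Resonances
are controlled by a \emph{Wegner estimate}. In \cite{EHS07} this
estimate rests on the fact that a common shift of all couplings moves
all eigenvalues at the same speed. Our operator has no couplings and
is not monotone in the conductor, but a substitute exists: dilating
the medium by $s$ divides all frequencies by $s$, and for $s$ near
$1$ it hardly changes the local law of $\om$. Scaling has been used
in Wegner estimates before, see \cite{Kl95,FK97,KP09}.

\begin{remarks}
(a) The theorems are not statements about closed cavities. Let
$\lambda_c^*$ be the intensity up to which the complement of Poisson
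unit balls percolates. In three dimensions $\lambda_c<\lambda_c^*$
\cite{Sa97}. Numerically the two values correspond to metal fractions
of about $0.29$ and $0.97$. If
$\lambda_cr_-^{-3}<\lambda<\lambda_c^*$, then \eqref{perc} holds and
$D$ has an unbounded component. By the Harris--FKG inequality and
ergodicity, the Weyl sequences above can then be placed in the
unbounded part of $D$.

(b) The radii may be spread over an arbitrarily short interval, and
then \eqref{perc} covers all intensities above the percolation
threshold except those very close to it. Condition \eqref{perc}
enters only through property (S) in Section \ref{sec:ilse}.

(c) Exactly equal radii, as in the simulations, are not covered.
Every step applies to them except the Wegner estimate. We make no
claim about frequencies above $k_0$.
\end{remarks}

\section{The proofs}

Constants $C,c>0$ depend only on $\lambda$ and $\nu$, and may change
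from line to line. The graph of $M_\om$ is a closed subspace of a
fixed separable Hilbert space, and the projection onto it is
measurable in $\om$. The infima and suprema below can therefore be
taken over countable measurable families, and we do not comment on
measurability again.

\subsection{A Combes--Thomas estimate}

For a real Lipschitz function $\theta$ put
$\Gamma_\theta(E,H)=(i\nabla\theta\times H,-i\nabla\theta\times E)$,
so that $|\Gamma_\theta u|\le|\nabla\theta|\,|u|$ pointwise.

\begin{lemma}\label{cut}
Let $M,M'$ be Maxwell operators on $\R^3$ or on tori, and let
$\theta$ be bounded and Lipschitz. Suppose that $M=M'$, or that
$\theta$ has compact support in an open set on which the two
conductors agree. Then $\theta u\in\dom M'$ for $u\in\dom M$, and
$M'\theta u=\theta Mu+\Gamma_\theta u$.
\end{lemma}

\begin{proof}
For the electric component this is the identity
$\curl(\theta E)=\theta\curl E+\nabla\theta\times E$. If
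$H\in\dom\cC^*$ and $E'\in\dom\cC'$, then $\theta E'\in\dom\cC$, and
\[
 \langle\cC'E',\theta H\rangle
 =\langle\cC(\theta E')-\nabla\theta\times E',H\rangle
 =\langle E',\theta\cC^*H+\nabla\theta\times H\rangle .
\]
This is the assertion for the magnetic component.
\end{proof}

The conductors of $M$ and $M_{L+2}$ agree in the interior of
$\La_{L+1}$. This gives the following form of the estimate of
\cite{CT73}.

\begin{theorem}[Combes--Thomas estimate]\label{ct}
If $\dist(k,\sigma(M_{L+2}))\ge\kappa$ with $0<\kappa\le1$, then for
all $u\in\dom M$
\[
 \|\chi_0u\|\le C\kappa^{-1}\big(e^{-\kappa L/2}\|u\|_{\La_L}
 +\|(M-k)u\|_{\La_L}\big).
\]
\end{theorem}

\begin{proof}
Let $\varphi(x)=-\kappa|x|_\infty/2$ on $\T_{L+2}$. For
$v\in\dom M_{L+2}$, Lemma \ref{cut} gives
\[
 \kappa\|e^\varphi v\|\le\|(M_{L+2}-k)e^\varphi v\|
 \le\|e^\varphi(M_{L+2}-k)v\|+\tfrac\kappa2\|e^\varphi v\|.
\]
Take $v=\theta u$, where $0\le\theta\le1$, $\theta=1$ on $\La_{L-1}$,
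$\supp\theta\subset\La_L$ and $|\nabla\theta|\le1$. Then
$\frac\kappa2\|e^\varphi\theta u\|\le\|(M-k)u\|_{\La_L}
+e^{-\kappa(L-1)/2}\|u\|_{\La_L}$.
\end{proof}

\subsection{The initial length scale estimate}\label{sec:ilse}

Here we show that, away from the static fields, $M_L$ has a gap with
high probability.

\begin{theorem}[Initial length scale estimate]\label{ilse}
There are $\alpha,\kappa_1>0$ such that for $\kappa\le\kappa_1$ and
$L\ge1/\kappa$
\[
 \PP\{\sigma(M_L)\cap(0,\kappa)\ne\emptyset\}
 \le L^3\exp(-\kappa^{-\alpha}).
\]
\end{theorem}

The proof needs three lemmas. Functions in this subsection are real
valued. We use Morrey's embedding $W^{1,4}\subset C^{1/4}$ on balls.

\begin{lemma}\label{two}
Let $B_i=B(z_i,r_i)$, $i=1,2$, with $r_i\in[r_-,1]$ and
$d:=|z_1-z_2|\le3$. Suppose that the two balls intersect, or have
distance at least $\delta\in(0,\frac12]$. Let $U=B(z_1,5)$, and let
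$0\le g\in W^{1,4}(U)$ vanish on $B_1\cap B_2$. Then there is
$0\le h\in H^1(U)$ with $h=0$ on $B_1$, $h=g$ on $B_2$, and
\[
 \|\nabla h\|^2\le C\log(1/\delta)\,\|g\|^2_{W^{1,4}(U)} .
\]
\end{lemma}

\begin{proof}
Normalize $\|g\|_{W^{1,4}(U)}=1$. If $d\le r_-/2$, then $B_1\cup B_2$
is star-shaped with respect to $B(z_1,r_-/2)$. It is therefore a
Lipschitz domain with uniform constants, and it has a uniformly
bounded $H^1$ extension operator \cite[Ch.~VI]{St70}. We extend the
function equal to $0$ on $B_1$ and to $g$ on $B_2$, and take the
absolute value.

Now let $d>r_-/2$. Put $p_i(x)=|x-z_i|^2-r_i^2$ and
$Z=\overline{B_1}\cap\overline{B_2}$. The function
$w=p_1^+/(p_1^++p_2^+)$ is locally Lipschitz off $Z$, where it equals
$0$ on $B_1$ and $1$ on $B_2$. On $O=U\setminus(B_1\cup B_2)$ we have
$|\nabla w|\le C/q$ with $q=p_1+p_2$. We claim that
\begin{equation}\label{J}
 \int_Og^2q^{-2}\,dx\le C\log(1/\delta).
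\end{equation}
Let $t$ be the coordinate along the line through $z_1$ and $z_2$, and
$\sigma$ the squared distance from this line. Integrating out the
angle turns $dx$ into $\pi\,d\sigma\,dt$. The map
$(\sigma,t)\mapsto(p_1,p_2)$ is injective with Jacobian $2d$, and
$p_1,p_2\ge0$ on $O$. Hence, for any $\Phi\ge0$,
\begin{equation}\label{coarea}
 \int_O\Phi(q)\,dx\le\frac\pi{2d}\int_0^C\Phi(q)\,q\,dq .
\end{equation}
If the balls are disjoint, then $q\ge2r_-\delta$ on $O$ and $g\le C$,
so \eqref{J} follows from \eqref{coarea}.

If they intersect, let $x\in O\setminus Z$ and let $y$ be the nearest
point of the convex set $Z$. Then $x-y=\sum_i a_i(y-z_i)$ with
Lagrange multipliers $a_i\ge0$, not both zero, such that
$a_ip_i(y)=0$. Expanding $p_i$ around $y$ gives
\[
 a_1p_1(x)+a_2p_2(x)=(2+a_1+a_2)|x-y|^2 ,
\]
so $|x-y|^2\le q(x)$. As $g(y)=0$, we get
$g(x)^2\le C|x-y|^{1/2}\le Cq(x)^{1/4}$. Again \eqref{J} follows from
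\eqref{coarea}.

The function $(g-\ep)_+$ vanishes near $Z$, so $(g-\ep)_+w\in H^1(U)$.
By \eqref{J} it obeys the required gradient bound, uniformly in
$\ep>0$. Letting $\ep\to0$ we obtain $h=gw$.
\end{proof}

For the balls $B_i=B(z_i,r_i)$ on $\T_L$, let $n$ be the largest
number of centers in a closed ball of radius $3$. Let $\delta$ be the
minimum of $\frac12$ and the distances between disjoint balls. The
Poisson tail bound and a count of pairs give
\begin{equation}\label{ndelta}
 \PP\{n>t\}\le CL^3e^{-t},\qquad
 \PP\{\delta<e^{-t}\}\le CL^3e^{-t}\qquad(t\ge1).
\end{equation}
Suppose that $E\in\dom\cC$ is written as $E=A+\nabla\psi$ with
$A,\psi\in H^1$. On each ball $\nabla\psi=-A\in L_4$. Hence $\psi$ is
continuous on $K$, and
\begin{equation}\label{osc}
 \operatorname*{osc}_{B_i}\psi\le C\|A\|_{L_4(B_i)}
 \le C\|A\|_{H^1(B_i)} .
\end{equation}
These oscillation bounds can be added up along chains.

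\begin{lemma}\label{ext}
Let $E=A+\nabla\psi$ on $\T_L$ as above. Let $f$ be a function on $K$
such that $\psi-f$ is constant on each cluster. Then
\[
 \dist(E,\ker\cC)^2\le2\|A\|^2
 +Cn^2\log(1/\delta)\sum_i\|f\|^2_{W^{1,4}(B_i)} .
\]
\end{lemma}

\begin{proof}
It suffices to extend $f$ to some $F\in H^1(\T_L)$ with
$\|\nabla F\|^2$ bounded by the last term. Indeed, $\nabla(\psi-F)$
then vanishes on $K$ and so lies in $\ker\cC$, while
$E-\nabla(\psi-F)=A+\nabla F$.

Treating the positive and negative parts separately, we may assume
$f\ge0$. Put $N_i=\|f\|_{W^{1,4}(B_i)}$. Extend $f|_{B_i}$ to a
function $f_i\ge0$ supported in $B(z_i,2)$ with
$\|f_i\|_{W^{1,4}}\le CN_i$. For $j\ne i$ with $|z_i-z_j|\le3$, let
$h_{ij}$ be given by Lemma \ref{two} for the pair $B_i,B_j$ and
$g=|f_i-f_j|$. Define
\[
 F_i=\Big(f_i-\sum_jh_{ij}\Big)_+,\qquad F=\max_iF_i .
\]
Then $F_i$ is supported in $B(z_i,2)$ and equals $f$ on $B_i$. On a
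ball $B_j$ with $|z_i-z_j|\le3$ we have
$F_i\le(f_i-|f_i-f_j|)_+\le f$. On all other balls $F_i=0$. Hence
$F=f$ on $K$. Finally $|\nabla F|^2\le\sum_i|\nabla F_i|^2$, and
\[
 \|\nabla F_i\|\le C\sqrt{\log(1/\delta)}
 \sum_{j:\,|z_i-z_j|\le3}(N_i+N_j).
\]
The Cauchy--Schwarz inequality gives the bound.
\end{proof}

Next we recall the finite slab theorem of continuum percolation, see
\cite{Ta93,PP96} and \cite[Ch.~10]{Pe03}. For Poisson balls of one
fixed radius and supercritical intensity there are $\tau,\eta>0$ with
the following property. For every $a\ge\tau$, two additional balls
with given centers in the slab $[0,\tau]\times[0,a]^2$ are joined,
with probability at least $\eta$, by Poisson balls centered in the
slab.

Choose $\lambda'<\lambda$ which still satisfies \eqref{perc}. We
apply the slab theorem to the balls of radius at least $r$, shrunk to
radius $r$. By the Harris--FKG inequality, at the cost of a constant
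factor in $\eta$, we may also require the slab to be covered within
any fixed distance of the two given points. This lets us drop the
additional balls and increase $\tau$. We obtain:

\begin{itemize}
\item[(S)] There are $\tau\ge2$ and $\eta>0$ such that, at intensity
$\lambda'$ and for all $a\ge\tau$, any two given points of
$[0,\tau]\times[0,a]^2$ lie with probability at least $\eta$ in one
component of the union of the balls centered in this slab.
\end{itemize}

The next lemma follows from (S) by a standard exploration, compare
\cite[Sect.~7.4]{Gr99} and \cite{PP96}.

\begin{lemma}\label{uniq}
For large $\rho$ the following hold with probability at least
$1-e^{-c\rho}$.
\begin{itemize}
\item[(a)] Some chain centered in $\La_{14\rho}$ joins a ball
centered in $\La_\rho$ to a ball whose center is more than $12\rho$
away in the maximum norm.
\item[(b)] If two balls centered in $\La_{3\rho}$ are each joined to
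a ball centered outside $\La_{6\rho}$, then they are joined to each
other by a chain centered in $\La_{6\rho}$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), apply (S) in the slabs
$[j\tau,(j+1)\tau]\times[0,14\rho]^2$,
$0\le j<\lfloor\rho/2\tau\rfloor$, to the points $(j\tau,0,0)$ and
$(j\tau,14\rho,0)$. These trials are independent.

For (b), put $t_j=3\rho+j\tau$ and
$S_j=\La_{t_j}\setminus\La_{t_{j-1}}$ for
$1\le j\le\lfloor3\rho/\tau\rfloor$. Each shell $S_j$ is a union of
six overlapping slabs. By (S) and Harris--FKG, at intensity
$\lambda'$ two given points of $S_j$ are connected by balls centered
in $S_j$ with probability at least $\eta^3$.

Condition on the balls centered in $\La_{3\rho}$ and fix two of them.
Let $G_j,G_j'$ be their clusters among the balls centered in
$\La_{t_j}$. Let $A_j$ be the event that $G_j\ne G_j'$ and that both
contain a ball centered in $S_j$. If the pair violates (b), then all
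$A_j$ occur, because $\tau\ge2$.

Now condition on the balls centered in $\La_{t_{j-1}}$. Let $T$ be
the event that each of $G_{j-1},G'_{j-1}$ meets a ball centered in
$S_j$, so that $A_j\subset T$. Color the balls centered in $S_j$ red
with probability $\beta=1-\lambda'/\lambda$, and blue otherwise. With
probability at least $\beta^2\PP(T)$ each of the two clusters meets a
red ball. The blue balls are independent of the red ones and have
intensity $\lambda'$. They connect the centers of two such red balls
with probability at least $\eta^3$, and then $A_j$ fails. So the
conditional probability of $A_j$ is at most
$(1-\beta^2\eta^3)\PP(T)\le1-\beta^2\eta^3$. We multiply over $j$ and
sum over the pairs, whose expected number is at most $C\rho^6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ilse}]
Let $\rho\le L/100$ be large with $2L/\rho\in\Z$, and let $y$ run
through the grid $\rho\Z^3$ in $\T_L$. Outside an event of
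probability $CL^3e^{-c\rho}$ we have $n\le\rho$ and
$\log(1/\delta)\le\rho$, and (a), (b) of Lemma \ref{uniq} hold around
every $y$. Fix such a configuration. We write $\lesssim$ for
inequalities up to a factor $C\rho^C$, and we show that
\begin{equation}\label{poinc}
 \dist(E,\ker\cC)\lesssim\|\curl E\|\qquad(E\in\dom\cC).
\end{equation}
Call a cluster \emph{large} if two of its centers are more than
$12\rho$ apart in the maximum norm, and \emph{small} otherwise. By
(a), each $\La_\rho(y)$ contains the center $\zeta_y$ of a ball in a
large cluster. By (b), every ball of a large cluster with center in
$\La_{3\rho}(y)$ is joined to this ball by a chain centered in
$\La_{6\rho}(y)$. Such a chain, with repetitions removed, has at most
$C\rho^4$ balls, and so does a small cluster.

\emph{Local potentials.} On a cube every square integrable field with
square integrable curl is the sum of a gradient and of an $H^1$ field
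whose norm is bounded by the $L_2$-norm of the curl \cite{CM10}. Put
$Q_y=\La_{7\rho}(y)$ and $b_y=\|\curl E\|_{Q_y}$. By scaling,
\[
 E=A_y+\nabla\psi_y\ \text{ on }Q_y,\qquad\psi_y\in H^1(Q_y),\qquad
 \|A_y\|_{H^1(Q_y)}\le C\rho\,b_y .
\]
We normalize $\psi_y(\zeta_y)=0$. Adding up \eqref{osc} along chains,
we find
\begin{equation}\label{small}
 |\psi_y|\lesssim b_y\quad\text{on all balls of large clusters
 centered in }\La_{3\rho}(y).
\end{equation}

\emph{Gluing.} Let $|y-y'|_\infty\le\rho$. On $\La_{2\rho}(y)$ the
function $\psi_y-\psi_{y'}$ has the gradient $A_{y'}-A_y\in H^1$. By
the Poincar\'e and Sobolev inequalities, it differs from its mean by
$\lesssim b_y+b_{y'}$, both in $H^2$ and in the supremum norm. Its
value at $\zeta_y$ is $\lesssim b_{y'}$ in modulus, by \eqref{small}.
Therefore
\begin{equation}\label{glue}
 \|\psi_y-\psi_{y'}\|_{H^2(\La_{2\rho}(y))}\lesssim b_y+b_{y'} .
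\end{equation}
Take a smooth partition of unity $(\theta_y)$, with $\theta_y\ge0$
supported in the interior of $\La_\rho(y)$ and with bounded first and
second derivatives. Put $\psi=\sum_y\theta_y\psi_y$ and
$A=E-\nabla\psi$. Since $\sum_y\nabla\theta_y=0$, we have on
$\La_\rho(y)$
\[
 A=\sum_{y':\,|y'-y|_\infty\le\rho}
 \big(\theta_{y'}A_{y'}-(\psi_{y'}-\psi_y)\nabla\theta_{y'}\big).
\]
So \eqref{glue} gives
$\|A\|^2_{H^1(\T_L)}\lesssim\sum_yb_y^2\le C\|\curl E\|^2$.

\emph{Correction on the conductor.} On large clusters let $f=\psi$.
On a small cluster let $f$ be $\psi$ minus its value at one of the
centers. If $B_i$ belongs to a large cluster, \eqref{small} bounds
$\sup_{B_i}|f|$ by $\lesssim\sum_{|y-z_i|_\infty\le2\rho}b_y$. If it
belongs to a small one, \eqref{osc} bounds $\sup_{B_i}|f|$ by
$C\sum_j\|A\|_{H^1(B_j)}$, with the sum over that cluster. In both
cases $\nabla f=-A$ on $B_i$. Each $b_y$ and each $B_j$ occurs for at
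most $C\rho^4$ indices $i$. Hence
\[
 \sum_i\|f\|^2_{W^{1,4}(B_i)}\lesssim\sum_yb_y^2+\|A\|^2_{H^1(\T_L)}
 \lesssim\|\curl E\|^2 ,
\]
and Lemma \ref{ext} yields \eqref{poinc}.

Thus there is a fixed $a\ge2$ such that, for large $\rho$, the
operator $M_L$ has no spectrum in $(0,\rho^{-a})$. Given $\kappa$
small and $L\ge1/\kappa$, choose
$\rho\in[\frac12\kappa^{-1/a},\kappa^{-1/a}]$ with $2L/\rho\in\Z$.
The theorem follows with $\alpha=1/(2a)$.
\end{proof}

\subsection{The geometric resolvent inequality}

It is convenient to express the relation between scales by a priori
bounds for $M$ itself, so that no boundary conditions appear. Fix
$m\in(0,\frac12]$ and put $m_L=m+L^{-1/2}$. For $x\in\Z^3$ and an
integer $L$, we call $\La_L(x)$ \emph{$k$-good} if
\begin{equation}\label{good}
 \|\chi_xu\|\le e^{-m_LL}\|u\|_{\La_L(x)}
 +e^{2\sqrt L}\|(M-k)u\|_{\La_L(x)}\qquad(u\in\dom M).
\end{equation}
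We call it \emph{nearly $k$-good} if this holds with the first term
on the right doubled. Resonances are measured by
\[
 \gamma_{L,x}(k)=\inf\{\|(M-k)u\|:\ u\in\dom M,\ \|u\|=1,\
 \supp u\subset\La_L(x)\},
\]
and we write $\gamma_L=\gamma_{L,0}$. By Lemma \ref{cut}, goodness
and $\gamma_{L,x}$ depend only on the balls centered in
$\La_{L+2}(x)$, and
\begin{equation}\label{gam}
 \gamma_L(k)\ge\dist(k,\sigma(M_{L+2})).
\end{equation}

\begin{theorem}[Geometric resolvent inequality]\label{gri}
Let $L$ exceed an absolute constant and put
$\ell=\lceil L^{1/12}\rceil$. Assume that
\begin{itemize}
\item[(i)] $\gamma_L(k)\ge e^{-\sqrt L}$;
\item[(ii)] there is a set $Z$ of at most $\ell^2$ points such that
$\La_\ell(y)$ is nearly $k$-good for all $y\in\Z^3\cap\La_L$ with
$\dist_\infty(y,Z)>3\ell$.
\end{itemize}
Then $\La_L$ is $k$-good.
\end{theorem}

\begin{proof}
Let $u\in\dom M$ and $G=\|(M-k)u\|_{\La_L}$. If
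$\La_\ell(y)\subset\La_L$ is nearly good, then
\begin{equation}\label{step}
 \|\chi_yu\|\le q\max_{|y'-y|_\infty\le\ell}\|\chi_{y'}u\|
 +e^{2\sqrt\ell}G,\qquad
 q=2(2\ell+1)^{3/2}e^{-m_\ell\ell}\le\tfrac12 .
\end{equation}
Put $w=\ell^8$ and $J=\lfloor(L-2\ell)/(w+1)\rfloor$, and define
\[
 R_i=i(w+1)+1,\qquad\mu_i=\max_{|y|_\infty<R_i}\|\chi_yu\|
 \qquad(0\le i\le J).
\]
Call $i<J$ \emph{clean} if all lattice points $y$ with
$\big||y|_\infty-R_i\big|\le w$ satisfy $\dist_\infty(y,Z)>3\ell$.
Each point of $Z$ spoils at most three indices. Since
$L\ge\ell^{12}/2$, there are at least $(L/w)(1-C\ell^{-2})$ clean
indices.

Let $i$ be clean and $|y|_\infty=R_i$. Iterating \eqref{step}
$\ell^7$ times gives
\[
 \|\chi_yu\|\le q^{\ell^7}\mu_{i+1}+2e^{2\sqrt\ell}G .
\]
Let $\theta$ equal $1$ on $\La_{R_i-1/2}$ and $0$ outside
$\La_{R_i+1/2}$, with $0\le\theta\le1$ and $|\nabla\theta|\le1$. Its
gradient is supported in at most $26L^2$ unit cubes, all with
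$|y|_\infty=R_i$. By (i) and Lemma \ref{cut},
\[
 \mu_i\le\|\theta u\|\le e^{\sqrt L}(G+\|\Gamma_\theta u\|)
 \le Q\mu_{i+1}+13Le^{\sqrt L+2\sqrt\ell}G,
\]
where $Q=6Le^{\sqrt L}q^{\ell^7}$. As $\sqrt L\le\ell^6$, we have
$-\log Q\ge w(m_\ell-C\ell^{-1}\log\ell)>0$.

For the other indices we use $\mu_i\le\mu_{i+1}$. Since
$\mu_0=\|\chi_0u\|$ and $\mu_J\le\|u\|_{\La_L}$, we arrive at
\[
 \|\chi_0u\|\le e^{-L(m_\ell-C\ell^{-1}\log\ell)}\|u\|_{\La_L}
 +13L^2e^{\sqrt L+2\sqrt\ell}G .
\]
For large $L$ we have $m_\ell-C\ell^{-1}\log\ell\ge m_L$, and the
last coefficient is at most $e^{2\sqrt L}$.
\end{proof}

\subsection{The Wegner estimate}

We now bound the probability that condition (i) of Theorem \ref{gri}
fails.

\begin{theorem}[Wegner estimate]\label{wegner}
There is a constant $b$ such that for $L\ge20$, $0<k\le\frac12$ and
$\ep>0$
\[
 \PP\{\gamma_L(k)\le\ep\}\le L^bk^{-1}\sqrt\ep .
\]
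\end{theorem}

First we have to count eigenvalues. A Weyl bound uniform in $\om$ is
not at hand, because $\partial K$ can be arbitrarily close to
degenerate. Lemma \ref{ext} provides a replacement.

\begin{lemma}\label{count}
Almost surely $M_L$ has only finitely many eigenvalues, counted with
multiplicity, and no other spectrum in each set $0<|k|\le R$. The
number $\cN_L$ of eigenvalues in $(0,1]$ satisfies
$\EE\,\cN_L\le L^C$.
\end{lemma}

\begin{proof}
Let $N$ be the number of balls on $\T_L$, and let $T\ge1$. Consider
$E\in\dom\cC$ whose Fourier coefficients vanish for $|\xi|\le T$.
These are at most $C(TL)^3$ linear conditions. Write $E=A+\nabla\psi$,
where $A$ is the divergence-free part. Then
$\|\nabla A\|=\|\curl E\|$ and $\|A\|\le T^{-1}\|\curl E\|$. The
H\"older and Sobolev inequalities give
\[
 \|A\|_{L_4}\le C\|A\|^{1/4}\|A\|_{H^1}^{3/4}\le CT^{-1/4}\|\curl E\|.
\]
On each cluster let $f$ be $\psi$ minus its value at one center. By
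\eqref{osc}, $\|f\|_{W^{1,4}(B_i)}\le CN\|A\|_{L_4}$. Lemma
\ref{ext}, applied to real and imaginary parts, yields
\[
 \dist(E,\ker\cC)\le C(1+N)^{5/2}\sqrt{\log(1/\delta)}\;
 T^{-1/4}\|\curl E\|.
\]
For $R\ge1$ and $T=CR^4(1+N)^{10}\log^2(1/\delta)$, the right-hand
side is at most $\|\curl E\|/(2R)$. On the spectral subspace of
$\cC^*\cC$ for $(0,R^2]$, however,
$\dist(E,\ker\cC)=\|E\|\ge\|\curl E\|/R$. So no nonzero element of
this subspace satisfies the linear conditions, and its dimension is
at most $C(TL)^3$. The bound on $\EE\,\cN_L$ follows from
\eqref{ndelta} and the moments of the Poisson variable $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wegner}]
We may assume $\ep<k/2$, since otherwise the bound is trivial. For
$s\in[1,2]$ let $s\om$ consist of the balls $B(sz,sr)$. The unitary
map $(U_su)(x)=s^{-3/2}u(x/s)$ satisfies
\[
 (M_{s\om}-k/s)U_s=s^{-1}U_s(M_\om-k),
\]
and it takes functions supported in $\La_L$ to functions supported in
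$\La_{2L}$. Hence $\gamma_L(k)\le\ep$ for $\om$ implies
$\gamma_{2L}(k/s)\le\ep$ for $s\om$.

The latter event involves only the balls centered in $\La_{2L+3}$.
The process $s\om$ is Poisson with intensity
$\lambda s^{-4}\nu(r/s)\,dz\,dr$. Since $\nu$ has bounded variation,
$\|s^{-4}\nu(\cdot/s)-\nu\|_{L_1}\le C(s-1)$. Two Poisson processes
can be coupled so that they differ with probability at most the
$L_1$-distance of their intensities. Therefore
\begin{equation}\label{tv}
 \PP\{\gamma_L(k)\le\ep\}\le\PP\{\gamma_{2L}(k/s)\le\ep\}+CL^3(s-1).
\end{equation}
By \eqref{gam}, the set of $k'\in[k/2,k]$ with
$\gamma_{2L}(k')\le\ep$ has Lebesgue measure at most
$2\ep\,\cN_{2L+2}$. We average \eqref{tv} over $s\in[1,1+\sqrt\ep\,]$
and substitute $k'=k/s$. This gives
\[
 \PP\{\gamma_L(k)\le\ep\}\le8k^{-1}\sqrt\ep\;\EE\,\cN_{2L+2}
 +CL^3\sqrt\ep ,
\]
and Lemma \ref{count} completes the proof.
\end{proof}

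\subsection{The multiscale induction}

The general schemes in the literature are not stated for operators on
random domains, so we carry out the induction. Its conclusion has the
form introduced in \cite{DK89}. The use of a net of energies is
borrowed from \cite{BK05,GK13}.

\begin{theorem}\label{msa}
There is $\kappa_0>0$ with the following property. Let
$0<\kappa\le\kappa_0$, $I=[\kappa,2\kappa]$, $m=\kappa/8$ and
$L_0=\lceil\kappa^{-4}\rceil$. If $L>L_0^{12}$ and
$|x-y|_\infty\ge3L$, then
\[
 \PP\{\text{for each }k\in I,\ \La_L(x)\text{ or }\La_L(y)
 \text{ is $k$-good}\}\ge1-3\exp(-L^{1/12}).
\]
\end{theorem}

\begin{proof}
All estimates below hold once $\kappa_0$ is small enough. We first
prove by induction on $L\ge L_0$ that
\begin{equation}\label{ind}
 \PP\{\La_L\text{ is not $k$-good}\}\le L^{-40}\qquad(k\in I).
\end{equation}
Let $L_0\le L\le L_0^{12}$. By Theorem \ref{ilse}, $M_{L+2}$ has no
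spectrum in $(0,3\kappa)$, except with probability
$(L+2)^3\exp(-(3\kappa)^{-\alpha})\le L^{-40}$. In that case
$\dist(k,\sigma(M_{L+2}))\ge\kappa$. Since $m_L\le\kappa/4$ and
$\kappa L\ge\kappa^{-3}$, Theorem \ref{ct} gives \eqref{good}.

Now let $L>L_0^{12}$. Then $\ell=\lceil L^{1/12}\rceil$ lies in
$[L_0,L)$, so \eqref{ind} holds for $\ell$. Choose a set of at most
$e^{2\ell}$ points of $I$ such that each $k\in I$ is within
$e^{-2\ell}$ of one of them, say $k'$. A $k'$-good cube
$\La_\ell(y)$ is nearly $k$-good, because
$e^{2\sqrt\ell-2\ell}\le e^{-m_\ell\ell}$.

Cubes $\La_\ell(y)$ whose centers are more than $3\ell$ apart are
independent. Consider the event that, for some $k'$ in the net,
$\ell^2$ such cubes with centers in $\La_L$ all fail to be $k'$-good.
Its probability is at most
\[
 e^{2\ell}\big((2L+1)^3\ell^{-40}\big)^{\ell^2}
 \le e^{2\ell}(27\ell^{-4})^{\ell^2}\le e^{-\ell}.
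\]
Outside this event, condition (ii) of Theorem \ref{gri} holds for all
$k\in I$ at once. Indeed, take for $Z$ a maximal set of centers of
cubes that are not $k'$-good with mutual distances above $3\ell$. By
Theorems \ref{gri} and \ref{wegner}, the probability in \eqref{ind}
is at most $e^{-\ell}+L^b\kappa^{-1}e^{-\sqrt L/2}\le L^{-40}$. This
completes the induction.

For the two cubes, condition (ii) holds in both of them and for all
$k\in I$, except with probability $2e^{-\ell}$. It remains to exclude
that $\gamma_{L,x}(k)$ and $\gamma_{L,y}(k)$ are both below
$\ep=e^{-\sqrt L}$ for some $k\in I$. If they are, \eqref{gam} shows
that the torus operator built on $\La_{L+2}(x)$ has an eigenvalue
$k_j\in[\kappa/2,3\kappa]$ with $|k-k_j|\le\ep$. Then
$\gamma_{L,y}(k_j)\le2\ep$. The eigenvalues $k_j$ are independent of
$\gamma_{L,y}$. By Theorem \ref{wegner} and Lemma \ref{count}, the
event in question has probability at most
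\[
 2\kappa^{-1}L^b\sqrt{2\ep}\;\EE\,\cN_{L+2}\le e^{-\ell}.\qedhere
\]
\end{proof}

\subsection{From good cubes to localization}

At this point one usually expands in generalized eigenfunctions. The
term $\|(M-k)u\|$ in \eqref{good} lets us work with spectral
projections directly. We need only the following compactness
property, which requires some care because the kernel of $M$ is
infinite dimensional.

\begin{lemma}\label{comp}
Almost surely $\chi_x\one_I(M)$ is compact for all $x\in\Z^3$ and all
compact $I\subset\R\setminus\{0\}$.
\end{lemma}

\begin{proof}
Let $u_j$ in the range of $\one_I(M)$ tend weakly to zero, and write
$u_j=Mv_j$ with $v_j$ in the same range. Both sequences tend weakly
to zero in the graph norm. Take compactly supported Lipschitz
functions $\theta,\tilde\theta$ with $\theta\chi_x=\chi_x$ and
$\tilde\theta=1$ on $\supp\theta$. Choose $L$ so large that
$\supp\tilde\theta\subset\La_{L-2}$, and let $\Pi$ be the projection
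onto $\ker M_L$.

By Lemma \ref{count}, $1-\Pi$ is compact from $\dom M_L$, with the
graph norm, to $L_2$. So $(1-\Pi)\theta u_j$ and
$(1-\Pi)\tilde\theta v_j$ tend to zero in norm. Lemma \ref{cut} gives
$\theta u_j=M_L\theta v_j-\Gamma_\theta\tilde\theta v_j$, and also
$\Pi\Gamma_\theta\Pi=\Pi(M_L\theta-\theta M_L)\Pi=0$. Hence
$\Pi\theta u_j=-\Pi\Gamma_\theta(1-\Pi)\tilde\theta v_j$ tends to
zero in norm as well.
\end{proof}

Put $k_0=2\kappa_0$. By the symmetry of the spectrum, it suffices to
prove both theorems on each of the intervals $I=[\kappa,2\kappa]$
with $\kappa=2^{-j}\kappa_0$, $j\ge0$. For distant $x,y\in\Z^3$ let
$L=\lfloor|x-y|_\infty/3\rfloor$, and let $\Omega_{x,y}$ be the event
in Theorem \ref{msa}.

\begin{proof}[Proof of Theorem \ref{main2}]
Denote the supremum in the theorem by $W(x,y)$, so that $W\le1$.
Divide $I$ into at most $2e^{mL}$ intervals $J$ of length at most
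$e^{-mL}$. If $\La_L(x)$ is $k$-good for some $k\in J$, then
\eqref{good}, applied to the range of $\one_J(M)$, gives
\[
 \|\chi_x\one_J(M)\|\le2e^{2\sqrt L-mL}.
\]
Let $S_x$ be the union of these intervals. Then
\[
 \|\chi_x\one_{S_x}(M)\|^2
 \le\sum_{J\subset S_x}\|\chi_x\one_J(M)\|^2\le8e^{4\sqrt L-mL},
\]
and the same holds for $y$. On $\Omega_{x,y}$ we have
$I=S_x\cup S_y$, and therefore
\[
 W(x,y)\le\|\chi_x\one_{S_x}(M)\|+\|\one_{S_y}(M)\chi_y\|
 \le6e^{2\sqrt L-mL/2}.
\]
Thus $\EE\,W(x,y)\le6e^{2\sqrt L-mL/2}+3\exp(-L^{1/12})$, which is
the first assertion. The second follows by summing over unit cubes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
By Theorem \ref{main2}, almost surely $\sum_yW(y,x)^2<\infty$ for all
$x$. Let $S$ be $I$ with the eigenvalues of $M$ removed, and let
$u=\one_S(M)\chi_xv$ with $\|v\|=1$. For every $t$,
\[
 \|u\|^2=\sum_y\|\chi_ye^{-itM}u\|^2,\qquad
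 \|\chi_ye^{-itM}u\|\le W(y,x).
\]
The spectral measure of $u$ is continuous. By Lemma \ref{comp} and
the RAGE theorem, the time average of each term of the sum tends to
zero. Dominated convergence gives $u=0$. The vectors $\chi_xv$ span a
dense subspace, so the spectrum in $I$ is pure point.

By the Borel--Cantelli lemma, almost surely for every $x$ the event
$\Omega_{x,y}$ occurs for all but finitely many $y$. Let $u$ be a
normalized eigenfunction with eigenvalue $k\in I$, and choose $x$
with $\chi_xu\ne0$. By \eqref{good}, $\La_L(x)$ is not $k$-good when
$L$ is large. Hence for all distant $y$ the cube $\La_L(y)$ is
$k$-good, and $\|\chi_yu\|\le e^{-mL}$. Since $m\ge k/16$ and
$L=\lfloor|x-y|_\infty/3\rfloor$, this is the claimed decay.
\end{proof}

\end{document}
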